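\documentclass[12pt]{amsart}
\usepackage{amssymb,times,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}

\begin{document}

\title{Nonzero pseudo-Anosov flux from eight squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colin, Honda and Laudenbach that a pseudo-Anosov homeomorphism acting trivially on homology can have nonzero flux. The example is a product of two Dehn twists on a surface made of eight squares.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface and let $h$ be a homeomorphism of $S$ which preserves an area form and acts trivially on $H_1(S;\Z)$. Each closed curve $\gamma$ is then homologous to $h(\gamma)$, and the signed area between the two is called the {\em flux} of $h$ along $\gamma$. When $\bdry S\neq\emptyset$, nonzero flux prevents $h$ from being the first return map of a Reeb flow on its mapping torus \cite[Lemma 2.2]{CHL}. This matters in the study of the contact homology of open books \cite{CH}.

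In general the flux changes under isotopy. A {\em pseudo-Anosov} homeomorphism, however, is a canonical representative of its isotopy class. By definition it preserves two transverse singular measured foliations and multiplies their measures by $\lambda>1$ and $\lambda^{-1}$. The product of the measures is an invariant area form, so one may ask:

\begin{q}
If a pseudo-Anosov homeomorphism acts trivially on homology, must its flux vanish?
\end{q}

Colin, Honda and Laudenbach \cite{CHL} showed that the answer is no; this is Theorem~\ref{thm:flux} below. They double a configuration of curves on a surface of genus $2$ and perform two band sums, obtaining a bounding pair and two separating curves which together fill a surface of genus $5$. Their map is a product of twenty Dehn twists about these four curves. They also report, in a footnote, an example of Margalit in genus $3$ which sends a curve to a disjoint one. We know of no written account of that example.

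The point of this note is that the separating curves can be dispensed with. We let two homologous curves $a$ and $b$ {\em cross}, so that they fill the surface by themselves, and we twist once about each. The surface is given by an explicit rule for gluing eight squares. An integer height on its vertices shows that $a$ and $b$ are homologous and gives the area between them. A single computation on the edges then yields both the action on homology and the flux.

The proof is self-contained, but its tools are not new. As in \cite{CHL}, the map comes from Thurston's construction (\cite[\S 6]{Th}, \cite[Expos\'e 13]{FLP}). We also take from \cite{CHL} the observation that an affine twist adds the core curve to a crossing arc without sweeping out area (compare the symmetric twists of Day \cite{Da}), and the blow-up which produces a boundary. The height is what Irmer \cite{Ir} calls the overlap function of two homologous curves.

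The theorem is stated in Section~\ref{section:flux} and proved in Section~\ref{section:proof}. Section~\ref{section:question}, which the proof does not use, applies the same method to the last question of \cite{CHL}.

\section{The flux}\label{section:flux}

\subsection{Definition}
We recall the definition from \cite{CHL}; the notion goes back to Calabi \cite{Ca}. Normalize the invariant area form $\omega$ to have total area $1$. Put $\Gamma=\Z$ if $S$ is closed and $\Gamma=0$ otherwise. Chains have integer coefficients, and the {\em area} of a $2$-chain $D$ is $\int_D\omega$.

Suppose that $h_*=id$ on $H_1(S;\Z)$. Given a $1$-cycle $\gamma$, choose $D$ with $\bdry D=h(\gamma)-\gamma$ and set
$$F_h([\gamma])=\int_D\omega\ \in\ \R/\Gamma.$$
Another choice of $D$ differs by a $2$-cycle, whose area lies in $\Gamma$. Adding $\bdry E$ to $\gamma$ adds $h(E)-E$ to $D$, and this chain has area zero. So $F_h\colon H_1(S;\Z)\to\R/\Gamma$ is a well-defined homomorphism, the {\em flux} of $h$.

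\subsection{The pseudo-Anosov case}
Here $\omega$ is the normalized product of the transverse measures. The map $h$ is not smooth at the singularities of the foliations, but this causes no difficulty: our maps are piecewise affine, and we use piecewise linear chains.

\begin{thm}[Colin--Honda--Laudenbach]\label{thm:flux}
There is a pseudo-Anosov homeomorphism of a closed surface which acts trivially on integral homology and has nonzero flux in $\R/\Z$ for its invariant area form. There is also one on a compact surface with nonempty boundary which acts trivially on integral homology and has nonzero flux in $\R$.
\end{thm}

\section{Proof of Theorem~\ref{thm:flux}}\label{section:proof}

Divide the annulus $A=(\R/8\Z)\times[0,1]$ into the squares $Q_i=[i-1,i]\times[0,1]$, $i\in\Z/8\Z$. Give the corners $(0,0),\dots,(7,0)$ the {\em heights}
$$0,\ 1,\ 2,\ 1,\ 0,\ 1,\ 2,\ 1,$$
and give $(j,1)$ the height of $(j,0)$ plus one. Draw a vertical arrow through the center of each square, directed so that the higher of the two vertical sides is on its right. See Figure~\ref{fig}.

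Now glue the side through which the arrow leaves $Q_i$ to the side through which the arrow enters $Q_{i+5}$. Use a translation if the two arrows point the same way, and a half-turn otherwise. The result is a closed oriented surface $S$ tiled by eight squares. Let $\omega$ be the Euclidean area form divided by $8$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.45]
\draw (0,0) grid (8,1);
\draw[dashed,->] (0,.5)--(8.3,.5) node[right]{$a$};
% heights along the top, then along the bottom
\foreach \m [count=\j from 0] in {1,2,3,2,1,2,3,2,1}
  \node[above] at (\j,1) {$\mathbf{\m}$};
\foreach \m [count=\j from 0] in {0,1,2,1,0,1,2,1,0}
  \node[below] at (\j,0) {$\mathbf{\m}$};
% names of the top sides, then of the bottom sides
\foreach \m [count=\k] in {1,2,6,7,5,6,2,3}
  \node[above] at (\k-.5,1) {\small $e_{\m}$};
\foreach \m [count=\k] in {4,5,3,4,8,1,7,8}
  \node[below] at (\k-.5,0) {\small $e_{\m}$};
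% upward arrows, then downward arrows
\foreach \k in {1,2,5,6} \draw[thick,->] (\k-.5,0)--(\k-.5,1);
\foreach \k in {3,4,7,8} \draw[thick,->] (\k-.5,1)--(\k-.5,0);
\foreach \k in {1,...,8} \node at (\k-.75,.22) {\tiny $Q_{\k}$};
\end{tikzpicture}
\caption{The surface $S$. The two ends of the strip are identified, as are sides with the same name. Heights are in bold. The vertical arrows form the curve $b$.}\label{fig}
\end{figure}

The gluing identifies the corners as follows:
$$\begin{array}{ll}
v_0: & (0,0)\sim(4,0),\\
v_1: & (0,1)\sim(5,0)\sim(7,0)\sim(4,1)\sim(1,0)\sim(3,0),\\
v_2: & (1,1)\sim(6,0)\sim(3,1)\sim(5,1)\sim(2,0)\sim(7,1),\\
v_3: & (2,1)\sim(6,1).
\end{array}$$
Thus the vertex $v_m$ consists exactly of the corners of height $m$. The cone angles are $2\pi,6\pi,6\pi,2\pi$. Since $\chi(S)=4-16+8$, the genus is $3$.

Let $a$ be the core $y=\frac12$ of $A$, oriented by increasing $x$. Since $5$ generates $\Z/8\Z$, the arrows join up into a single oriented closed curve $b$. Stacking the squares along $b$, with all arrows turned upward, gives a second annulus $B=[0,1]\times(\R/8\Z)$, whose core is $b$.

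\begin{lemma}\label{lemma:chain}
The cycle $a-b$ bounds a $2$-chain $C$ of area $\frac32$.
\end{lemma}

\begin{proof}
The curves $a$ and $b$ cut each square into four quarters. Let $C$ be the sum of all the quarters, each weighted by the height of the vertex it contains. The weight does not change across an edge of the tiling. It increases by $1$ when we cross $a$ from right to left, or $b$ from left to right. Hence $\bdry C=a-b$. The mean weights in $Q_1,\dots,Q_8$ are $1,2,2,1,1,2,2,1$, so $C$ has area $\frac{12}{8}$.
\end{proof}

Define the Dehn twists
$$\tau_a(x,y)=(x+8y,\,y)\ \text{ on }A,\qquad \tau_b(x,y)=(x,\,y-8x)\ \text{ on }B.$$
Each is the identity on the boundary of its annulus, and so defines an area-preserving homeomorphism of $S$. The map $\tau_a$ fixes the horizontal edges pointwise, and $\tau_b$ fixes the vertical edges pointwise. Our example is
$$h=\tau_b^{-1}\circ\tau_a.$$

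\begin{lemma}\label{lemma:pA}
The map $h$ is pseudo-Anosov, with invariant area form $\omega$.
\end{lemma}

\begin{proof}
Away from the vertices, $S$ has Euclidean charts with transition maps $z\mapsto\pm z+c$. Both twists are affine in these charts. Up to sign, the linear part of $h$ is
$$\begin{pmatrix}1&0\\8&1\end{pmatrix}\begin{pmatrix}1&8\\0&1\end{pmatrix}=\begin{pmatrix}1&8\\8&65\end{pmatrix}.$$
This matrix has determinant $1$ and trace $66$, hence eigenvalues $\lambda>1$ and $\lambda^{-1}$. The lines parallel to its two eigenvectors, with their Euclidean transverse measures, form two transverse measured foliations. They have six prongs at $v_1$ and $v_2$ and no other singularities. The map $h$ preserves them and scales the measures by $\lambda^{\pm1}$. The product of the measures is a constant multiple of $\omega$.
\end{proof}

Orient every edge of the tiling toward its higher endpoint.

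\begin{lemma}\label{lemma:flux}
The map $h$ acts trivially on $H_1(S;\Z)$. If $\gamma$ is a cycle made of edges, and the coefficients of its vertical edges add up to $k$, then $F_h([\gamma])=\frac32k$ modulo $\Z$.
\end{lemma}

\begin{proof}
Write $z\approx z'$ if the $1$-chain $z-z'$ bounds a $2$-chain of area zero.

Let $e$ be a vertical edge. Translate the coordinates on the universal cover of $A$ so that $e$ runs from $(0,0)$ to $(0,1)$. Then $\tau_a(e)$ is the image of the segment from $(0,0)$ to $(8,1)$, while $e+a$ is the image of the broken line through $(0,0)$, $(0,\frac12)$, $(8,\frac12)$, $(8,1)$. These two paths cross at $(4,\frac12)$ and enclose two congruent triangles with opposite orientations. So $\tau_a(e)\approx e+a$.

Likewise, in the universal cover of $B$ a horizontal edge $e$ runs from $(0,0)$ to $(1,0)$, and $\tau_b(e)$ runs from $(0,0)$ to $(1,-8)$. So $\tau_b(e)\approx e-b$. In both cases the other twist fixes $e$, and therefore
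$$\tau_a(e)-\tau_b(e)\approx\begin{cases}a&\text{if $e$ is vertical,}\\ b&\text{if $e$ is horizontal.}\end{cases}$$

Every edge raises the height by exactly $1$. As $\gamma$ is a cycle, its coefficients add up to $0$, so those of its horizontal edges add up to $-k$. Hence
$$\tau_a(\gamma)-\tau_b(\gamma)\approx k(a-b)=\bdry(kC).$$
Applying the area-preserving map $\tau_b^{-1}$, we find that $h(\gamma)-\gamma$ bounds a chain of area $\frac32k$. Since every homology class is represented by a cycle made of edges, both assertions follow.
\end{proof}

The left side and the bottom side of $Q_1$ both run from $v_0$ to $v_1$. Their difference is a cycle $\gamma$ with $k=1$, so
$$F_h([\gamma])=\tfrac12\neq0\quad\text{in }\R/\Z.$$
This proves the closed case.

For the case with boundary, replace the singular point $v_2$ by its circle of directions, and call the resulting compact surface $\overline S$. The map $h$ fixes $v_2$ and permutes the rays issuing from it. It therefore extends to a pseudo-Anosov homeomorphism $\overline h$ of $\overline S$, with the same foliations and area form on the interior $S-\{v_2\}$. Removing one point from a closed oriented surface does not change $H_1$, so $\overline h_*=id$. The cycle $\gamma$ avoids $v_2$, and hence $h(\gamma)-\gamma$ bounds a chain in $S-\{v_2\}$. The area of this chain is the real number $F_{\overline h}([\gamma])$. Viewing the same chain in $S$ shows that this number is $\frac12$ modulo $\Z$, so it is nonzero. Theorem~\ref{thm:flux} is proved. \qed

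\section{A question of Colin, Honda and Laudenbach}\label{section:question}

Let $S$ be a closed hyperbolic surface of genus $g$, and suppose that $h_*=id$. Let $G_{[h]}([\gamma])$ be the hyperbolic area between the geodesics homotopic to $h(\gamma)$ and $\gamma$, taken modulo the total area $2\pi(2g-2)$. Question 4.1 of \cite{CHL}, prompted by a remark of Agol, asks whether $F_h$ is a constant multiple of $G_{[h]}$ when $h$ is pseudo-Anosov.

By the Gauss--Bonnet theorem, a chain bounded by closed geodesics has area in $2\pi\Z$. Thus $(2g-2)G_{[h]}=0$, and a positive answer would force $(2g-2)F_h=0$. For closed surfaces, two more squares show that the answer is negative.

\begin{prop}
The closed surface of genus $4$ has a pseudo-Anosov homeomorphism $h$ with $h_*=id$ and $6F_h\neq0$.
\end{prop}

\begin{proof}
Repeat the construction with ten squares. Give $(0,0),\dots,(9,0)$ the heights $0,1,2,1,2,1,0,1,2,1$, and glue so that the arrows follow one another in the cyclic order
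$$Q_1,\ Q_2,\ Q_5,\ Q_8,\ Q_3,\ Q_{10},\ Q_7,\ Q_4,\ Q_9,\ Q_6.$$
Once again the vertex $v_m$ consists of the corners of height $m$:
$$\begin{array}{ll}
v_0: & (0,0)\sim(6,0),\\
v_1: & (0,1)\sim(1,0)\sim(5,0)\sim(7,0)\sim(9,0)\sim(6,1)\sim(3,0),\\
v_2: & (1,1)\sim(2,0)\sim(9,1)\sim(3,1)\sim(7,1)\sim(4,0)\sim(8,0)\sim(5,1),\\
v_3: & (2,1)\sim(4,1)\sim(8,1).
\end{array}$$
The Euler characteristic is $4-20+10$, so the genus is $4$. The cone angles are $2\pi,7\pi,8\pi,3\pi$, so the foliations have no one-pronged singularity. The proofs of Lemmas~\ref{lemma:chain}--\ref{lemma:flux} apply with $10$ in place of $8$. The mean weights are now $1,2,2,2,2,1,1,2,2,1$, and $C$ has area $\frac{16}{10}$. The left and bottom sides of $Q_1$ still form a cycle $\gamma$ with $k=1$. Hence $F_h([\gamma])=\frac85$, which has order $5$ in $\R/\Z$.
\end{proof}

\end{document}
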